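\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Enveloping turning point expansions:\\ sharp error bounds of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

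\begin{abstract}
Airy function expansions at a simple turning point are shown to be enveloping: after any number of terms, and for every positive value of the parameter, the error has the sign of the first neglected term and is smaller than it. This is proved for $w''=u^2f(z)w$, where $f$ is any monic polynomial with only real zeros and the turning point is its largest zero. The result covers the argument of the Airy function, the amplitude, and the zeros of the solutions. All three series are Stieltjes series, so their Pad\'e approximants give convergent upper and lower bounds. Corresponding results are proved for Bessel functions, including Olver's uniform expansion of the zeros.
\end{abstract}

\noindent\textbf{Key words.} Turning point theory, Airy functions, Error bounds, Stieltjes series, Zeros of Bessel functions

\noindent\textbf{AMS subject classifications.} 34E20, 34E05, 33C10, 41A21

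\section{Introduction}\label{sec1}

In this paper we prove, for a large class of differential equations with a simple turning point, that the first neglected term of the uniform Airy function expansion is itself an error bound. The parameter need not be large, and any number of terms may be taken. For example, let $x_s$ be the coefficients in Olver's uniform expansion \cite{Olver54} of the zeros of the Bessel function $J_\nu$, and let $\mathrm{a}_m$ be the zeros of $\Ai$. We show that
\begin{equation}\label{headline}
j_{\nu,m}=\sum_{s=0}^{n-1}\frac{x_s(\eta)}{\nu^{2s-1}}+\lambda_n\frac{x_n(\eta)}{\nu^{2n-1}},\qquad \eta=\nu^{-2/3}\mathrm{a}_m,\quad 0<\lambda_n<1,
\end{equation}
for all $\nu>0$, $m\ge1$ and $n\ge1$.

Error bounds for general turning point expansions are due to Olver \cite[Chap.~11]{Olver}, and were simplified by Dunster, Gil and Segura \cite{DGS1}. In \cite{DGS2} these authors obtained much closer bounds by carrying further terms and estimating what is left, and they demonstrated the sharpness numerically. All of these bounds involve integrals of the coefficients along paths, together with exponential factors that are close to $1$ only for large values of the parameter. For the Bessel zeros, Qu and Wong \cite{QW} bounded $j_{\nu,m}$ between two and three terms of the expansion for fixed $m$. Nemes \cite{Nemes} proved that McMahon's expansion is enveloping when $|\nu|<\frac12$. The closest result to \eqref{headline} is that of Dunster \cite{D24b}, who treated $n=3$ and $\nu\ge1$. He obtained upper and lower bounds for $\lambda_3$, the upper one greater than $1$, with some of the steps verified numerically.

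We consider the equation
\begin{equation}\label{ode}
d^2w/dz^2=u^2f(z)w
\end{equation}
in the following two cases, each having a simple turning point at $z=0$.
\begin{itemize}
\item[(P)] $f(z)=z(z+c_1)\cdots(z+c_{d-1})$, where $d\ge2$ and $0<c_1\le\dots\le c_{d-1}$. Here we put $\cI=(-c_1,\infty)$.
\item[(B)] $f(z)=1-e^{-2z}$, so that the solutions are cylinder functions $\mathcal{C}_u(ue^{-z})$. Here we put $\cI=\mathbb{R}$.
\end{itemize}
Although the bounds concern $u>0$, the proofs take place in
\[
\Pi=\{u\ne0:\ |\arg u|\le\tfrac12\pi\}.
\]
Primes on functions of $u$ and $z$ denote $z$ derivatives. The Liouville variables are
\begin{equation}
\xi=\tfrac23\zeta^{3/2}=\int_0^zf^{1/2}(s)\,ds,
\end{equation}
with $\zeta$ real and increasing on $\cI$. We denote the inverse of $\zeta(z)$ by $z_0(\zeta)$.

Let $\omega=e^{2\pi i/3}$ and $y_j(X)=\omega^{-j}\Ai(\omega^{-j}X)$, so that $y_0=\Ai$ and $y_{\pm1}=-\frac12(\Ai\pm i\Bi)$. For $j=0,\pm1$ let $w_j(u,z)$ be the solution of \eqref{ode} that is recessive in the same sector as $y_j(u^{2/3}\zeta)$. These solutions are identified explicitly in Sections~\ref{sec2} and~\ref{sec4}, where it is seen that they are pairwise independent and can be normalized by
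\begin{equation}\label{norm}
w_0+w_1+w_{-1}=0,\qquad \cW\{w_0,v\}=u^{2/3}/\pi,\qquad v:=i(w_1-w_{-1}).
\end{equation}
For $u>0$ both $w_0$ and $v$ are real, and we take $w_0>0$ on $[0,\infty)$. Put
\[
G(X)=\Ai(X)/\Bi(X),\qquad F(u,z)=w_0(u,z)/v(u,z).
\]
The Airy phase $\theta(X)$, defined by $\tan\theta=G$ and $\theta(+\infty)=0$, is a decreasing map of $\mathbb{R}$ onto $(0,\infty)$, with $\theta(0)=\pi/6$. Let $P$ be its inverse. For $u>0$ and real $z$ define $\Theta(u,z)>0$ similarly, by $\tan\Theta=F$ and $\Theta(u,+\infty)=0$, and set $Z(u,z)=u^{-2/3}P(\Theta)$. Then
\begin{equation}\label{GF}
G(u^{2/3}Z)=F(u,z),
\end{equation}
and on differentiating this and using \eqref{norm} we have the exact expressions
\begin{equation}\label{cherry}
w_0=(Z')^{-1/2}\Ai(u^{2/3}Z),\qquad v=(Z')^{-1/2}\Bi(u^{2/3}Z).
\end{equation}
Let $z^*(u,\eta)$ be the solution of $Z(u,z)=\eta$. The $m$th zero of $w_0$, counted from the right, is then $z^*(u,u^{-2/3}\mathrm{a}_m)$. The expansions that we study are
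\begin{equation}\label{series}
Z(u,z)\sim\zeta+\sum_{s=1}^\infty\frac{\Upsilon_s(z)}{u^{2s}},\qquad
z^*(u,\eta)\sim z_0(\eta)+\sum_{s=1}^\infty\frac{z_s(\eta)}{u^{2s}}.
\end{equation}
The first is the formal solution of $u^2ZZ'^2-\frac12\{Z,z\}=u^2f$ whose coefficients are analytic at $z=0$, where the braces denote the Schwarzian derivative. The second is its formal inverse. This form of the turning point expansion is due to Cherry \cite{Cherry}. Error bounds of Olver's type for it are given in \cite{D14}, and the exact function $Z$ and convenient recursions for the coefficients appear in \cite{D24a}. The coefficient functions of Olver's form are defined by
\begin{equation}\label{AB}
(\zeta')^{1/2}w_j=A(u,z)\,y_j(u^{2/3}\zeta)+u^{-4/3}B(u,z)\,y_j'(u^{2/3}\zeta)\qquad(j=0,\pm1).
\end{equation}

Our results are expressed in terms of the following class.

\begin{definition}\label{def}
We write $S\in\cS$ if $S(u)$ is analytic in $\Pi$, real for $u>0$, not identically zero, and
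\begin{itemize}
\item[(i)] $S=\cO(u^{-2})$ as $u\to\infty$, and $S=\cO(u^{-1})$ as $u\to0$, in $\Pi$;
\item[(ii)] $\sigma(t):=-\Im S(it)$ is nonnegative for $t>0$, and is $\cO(e^{-\delta t})$ as $t\to\infty$ for some $\delta>0$.
\end{itemize}
\end{definition}

The consequences of this property are classical.

\begin{proposition}\label{stieltjes}
If $S\in\cS$ then $S\sim\sum_{s\ge1}C_su^{-2s}$, with $(-1)^{s-1}C_s>0$. For every $u>0$ and $n\ge1$
\begin{equation}\label{envelope}
S(u)=\sum_{s=1}^{n-1}\frac{C_s}{u^{2s}}+\lambda_n\frac{C_n}{u^{2n}},\qquad
\left\{1+\frac{|C_{n+1}|}{|C_n|u^2}\right\}^{-1}<\lambda_n<1.
\end{equation}
Moreover, for every $u>0$ the Pad\'e approximants $[N-1/N]$ and $[N/N]$ of $u^2S$ in the variable $u^{-2}$ converge monotonically to $u^2S(u)$, from below and above respectively.
\end{proposition}

\begin{proof}
Cauchy's formula in the cut $u^2$ plane gives
\[
S(u)=\frac2\pi\int_0^\infty\frac{t\,\sigma(t)\,dt}{u^2+t^2},\qquad
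C_s=(-1)^{s-1}\frac2\pi\int_0^\infty t^{2s-1}\sigma(t)\,dt.
\]
Hence $\lambda_n$ is the mean of $(1+t^2/u^2)^{-1}$ with respect to the weight $t^{2n-1}\sigma(t)$, and \eqref{envelope} follows from Jensen's inequality. Since $C_s=\cO((2s)!\,\delta^{-2s})$, Carleman's condition holds, and the last assertion is Stieltjes' convergence theorem \cite[Chap.~5]{BGM}.
\end{proof}

Thus, as long as the terms are decreasing, the first neglected term overestimates the error by a factor less than $2$, and for fixed $n$ this factor is $1+\cO(u^{-2})$.

The behavior for large $u$ comes from Olver's theory. We need it in the closed half plane, and the proof is given in Appendix~\ref{secA}.

\begin{theorem}\label{large}
In either case let $\mathcal J\subset\cI$ be a compact interval. For all sufficiently large $u\in\Pi$, and $\operatorname{dist}(z,\mathcal J)\le1/|u|$, the function $Z$ continues analytically as a solution of \eqref{GF}. If $\eta$ is within $\cO(u^{-2})$ of $\zeta(\mathcal J)$, then $Z(u,z)=\eta$ has exactly one root $z^*=z_0(\eta)+\cO(u^{-2})$. The expansions \eqref{series} hold uniformly, and the first may be differentiated in $z$. The functions $A$ and $B$ also have uniform expansions in powers of $u^{-2}$, with $A\to1$.
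\end{theorem}

The main work is therefore to continue $Z$ and $z^*$ to all of $\Pi$, and to determine signs on the imaginary axis. This strategy was used for the eigenvalues of the anharmonic oscillator in \cite{LMSW}. In our problem the sign is that of a tunnelling probability.

The paper is arranged as follows. In Section~\ref{sec2} we prove in case (P) that $\zeta-Z$ and $Z'-\zeta'$ belong to $\cS$, on both sides of the turning point and at the point itself. In Section~\ref{sec3} we do the same for $z^*-z_0$. Bessel functions, for which the sign of $Z-\zeta$ is reversed, are treated in Section~\ref{sec4}.

\section{Error bounds for the solutions}\label{sec2}

We begin with two lemmas that serve in both cases. Repeated use is made of the Green transform \cite{Hille}. If $w''=Qw$ along a curve on which $Q\,dz^2>0$, and $w$ is recessive at its far end, then at its initial point
\begin{equation}\label{green}
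-\overline{w}\,w'=\int\left(|w'|^2+|Q||w|^2\right)\overline{dz}.
\end{equation}
We also note that $y_j(X)=\omega y_{j+1}(\omega X)$, with indices taken modulo $3$, and consequently
\begin{equation}\label{rot}
-\frac{y_0(X)}{y_1(X)}=
\begin{cases}1-e^{2i\theta}&\text{if }X=P(\theta),\\ e^{-2i\theta}&\text{if }\omega X=P(\theta).\end{cases}
\end{equation}
With $M^2=\Ai^2+\Bi^2$ we have $P'(\theta)=-\pi M^2(P(\theta))$.

\begin{lemma}\label{airy}
{\rm(i)} $P$ extends to a univalent function on $\mathbb{C}\setminus(-\infty,0]$, and $\Im P(\theta)\Im\theta<0$ for nonreal $\theta$. For $\Re\theta\ge0$ we have $P'(\theta)=\cO(1+|\theta|^{-2})$.

{\rm(ii)} $\Im P'(\theta)\ge0$ when $\Im\theta>0$ and $\Re\theta>-\frac12\pi$.
\end{lemma}

\begin{proof}
The function $G$ has no critical points, and its only asymptotic values are $0$ and $\pm i$. Hence every branch of $G^{-1}$ can be continued along any path avoiding these three values \cite{Nevanlinna}. For nonreal $\theta$ they are avoided by $\tan\theta$, so $P$ extends to both half planes. It is nonreal there, because $\tan\theta$ is, and the sign of $\Im P$ is fixed by $P'<0$ on $(0,\infty)$. If $P$ took the same value twice, then $P(\theta+k\pi)=P(\theta)$ for some $\theta$ and some integer $k\ne0$. By local uniqueness this would hold identically, which is false on the real axis.

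Since $-P$ maps the upper half plane into itself, Herglotz's formula gives
\[
-P'(\theta)=b+\int_{(-\infty,0]}\frac{dm(s)}{(\theta-s)^2},\qquad b\ge0,\quad dm\ge0,\quad\int\frac{dm(s)}{1+s^2}<\infty.
\]
This proves the estimate in (i), and also (ii) when $\Re\theta\ge0$.

For $|\Re\theta|<\frac12\pi$ and $\Im\theta>0$ define $\theta_1$ by $e^{2i\theta_1}=1-e^{-2i\theta}$, $0<\Re\theta_1<\pi$. From \eqref{rot}, by continuation from $\theta=\theta_1=\pi/6$,
\begin{equation}\label{Prel}
P(\theta)=\omega P(\theta_1),\qquad P'(\theta)=\frac{\omega P'(\theta_1)}{e^{2i\theta}-1}.
\end{equation}
On taking $0<\theta\le\pi/6$ in \eqref{Prel}, and conjugating, we see that the rays $\arg X=\pm\frac23\pi$ are images of points with $\Re\theta_1=\frac14\pi-\frac12\theta$. By univalence, $P$ therefore maps the half plane $\Re\theta_1>\frac12\pi$ into the sector $|\arg(-X)|<\frac13\pi$.

Through each point of this sector passes a curve on which $\Re(-X)^{3/2}$ is constant. Its tangent is within $\pi/6$ of the vertical, and $y_1$ and $y_{-1}$ are recessive at its upper and lower ends. By \eqref{green}, both $y_1'/y_1$ and $-y_{-1}'/y_{-1}$ have arguments in $(\frac13\pi,\frac23\pi)$. Their sum is $2i/(\pi M^2)$, and so $|\arg M^2|<\pi/6$ in the sector.

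Now if $-\frac12\pi<\Re\theta<0$ then $\Re\theta_1>\frac12\pi$ and $\pi<\arg(e^{2i\theta}-1)<\frac32\pi$. Thus \eqref{Prel} gives $-\pi<\arg\{-P'(\theta)\}<-\pi/6$, which completes the proof of (ii).
\end{proof}

The next lemma is a form of the continuity principle of Hartogs. It reduces continuation in $\Pi$ to continuation on its boundary.

\begin{lemma}\label{cont}
Let $\Phi(u,h)$ and $\Psi(u,\tau)$ be analytic maps into the Riemann sphere, for $u\in\Pi$, $h\in\mathbb{C}$ and $0\le\tau\le1$, with $\Phi$ locally univalent in $h$. Let the equation $\Phi(u,h)=\Psi(u,\tau)$ have, at $\tau=0$, a solution $h(u,0)$ analytic in $\Pi$. Suppose that this solution can be continued to $\tau=1$ whenever $u$ is imaginary, and whenever $|u|$ is sufficiently small or sufficiently large. Then it can be so continued for every $u\in\Pi$, and $h(u,1)$ is analytic in $\Pi$.
\end{lemma}

\begin{proof}
Let $\Omega=\{u\in\Pi:r\le|u|\le1/r\}$, with $r$ small. The continuation solves a differential equation in $\tau$, so the set on which it exists is open, and on this set it depends analytically on $u$. In particular it is bounded on $\partial\Omega\times[0,1]$. Suppose that it exists on $\Omega\times[0,\tau_0)$. By the maximum principle it obeys the same bound there. The spherical derivative of $\Phi$ with respect to $h$ is bounded below on compact sets, so $\partial h/\partial\tau$ is bounded too. Hence $h$ extends to $\tau_0$, and beyond it if $\tau_0<1$.
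\end{proof}

For the rest of this section and the next we assume case (P). Put $p=u^{2/(d+2)}$ and $x=pz$. Then \eqref{ode} becomes
\begin{equation}\label{scaled}
d^2w/dx^2=x(x+pc_1)\cdots(x+pc_{d-1})\,w.
\end{equation}
By Sibuya's theorem \cite[Chap.~2]{Sibuya}, this has a nontrivial solution that is entire in $(x,p)$ and recessive for $|\arg x|<\pi/(d+2)$. Call it $U(u,z)$, with $\arg u$ unrestricted, and let
\[
U_j(u,z)=U(ue^{-j\pi i},z).
\]
Thus $U_j$ is recessive in the sector bisected by $\arg x=2\pi j/(d+2)$. Solutions belonging to adjacent sectors are independent. For $j=0,\pm1$, $w_j$ is a multiple of $U_j$.

\begin{lemma}\label{flux}
Let the real point $z_*$ be a zero of $f$ of multiplicity $k\ge0$, and let $f$ have $N$ zeros to the right of $z_*$, counted with multiplicity. Let $u=|u|e^{-i\beta}$, where $0<\beta<\frac12(d+2)\pi$. If $\frac12N\pi\le\beta\le\frac12(N+k+2)\pi$ then
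\begin{equation}\label{fluxpos}
\Im\left(\overline{U}\,U'\right)>0
\end{equation}
at $z_*$. If $2\beta/\pi$ is an integer then \eqref{fluxpos} holds at every real point.
\end{lemma}

\begin{proof}
First suppose that the inequalities for $\beta$ are strict. In the upper half plane take $0<\arg f<d\pi$. Consider the curve on which $e^{-i\beta}d\xi>0$ that leaves $z_*$ in the direction $(2\beta-N\pi)/(k+2)\in(0,\pi)$. Its direction is $\alpha=\beta-\frac12\arg f$, and with $s$ denoting arc length
\[
d\alpha/ds=-\tfrac12\Im\left(e^{i\alpha}f'/f\right).
\]
Since the zeros of $f$ are real, $\Im(f'/f)<0$ for $\Im z>0$. Thus $d\alpha/ds$ is positive when $\alpha=0$ and negative when $\alpha=\pi$, so that $0<\alpha<\pi$ throughout.

It follows that $\Im z$ increases, the curve meets no further zero of $f$, and it tends to infinity. Since $\xi\sim2z^{(d+2)/2}/(d+2)$, $\arg z$ has a limit $a\in[0,\pi]$. Moreover $\alpha-a$ tends to $\beta-\frac12(d+2)a$, which is a multiple of $2\pi$ and must therefore vanish. Hence $U$ is recessive along the curve, and \eqref{fluxpos} follows from \eqref{green}.

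If $\beta=\frac12l\pi$, with $1\le l\le d+1$, then $u^2$ is real and the left side of \eqref{fluxpos} is constant on the real axis. It is positive by the first part, applied at the $\min(l,d)$th zero from the right. This also covers the cases of equality.
\end{proof}

Take $z_*=0$ and $u\in\Pi$. The lemma and its conjugate show that $\Im(\overline{w}_1w_1')>0>\Im(\overline{w}_{-1}w_{-1}')$ at $z=0$. So $w_1$ and $w_{-1}$ are independent, and neither vanishes there. For $u>0$ and real $w_0$ we have $\cW\{w_0,v\}=4\Im(\overline{w}_1w_1')>0$, which justifies \eqref{norm}. Also, for $\Re u>0$ and real $z$,
\begin{equation}\label{realgreen}
-\overline{w}_0w_0'=\int_z^\infty\left(|w_0'|^2+u^2f|w_0|^2\right)dz.
\end{equation}
Together with \eqref{fluxpos} for imaginary $u$, this shows that $w_0$ can vanish at a real point $z$ only if $u>0$ and $z<0$. The values $F=0,-i,i$ correspond to zeros of $w_0,w_1,w_{-1}$, and therefore
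\begin{equation}\label{omit}
F(u,0)\ne0,\pm i\qquad(u\in\Pi).
\end{equation}

At $p=0$, $x=0$ the logarithmic $x$ derivative of $U_j$ is a fixed nonzero multiple of $e^{-2\pi ij/(d+2)}$. So the three solutions remain pairwise independent at $p=0$, and $F(u,z)=\cF(p,x)$, where $\cF$ is analytic up to $p=0$ as a map into the sphere. On solving $\sum w_j=\sum w_j'=0$ we find
\begin{equation}\label{F00}
\cF(0,0)=\cot\{\pi/(d+2)\}>1/\sqrt3=G(0).
\end{equation}

Next write $[a,b]=-i\cW\{U_a,U_b\}$, and for $1\le k\le d-1$ define the cross-ratios
\begin{equation}\label{Ydef}
\sY_k(u)=\frac{[-\frac k2,\frac k2]\,[-\frac k2-1,\frac k2+1]}{[-\frac k2-1,-\frac k2]\,[\frac k2,\frac k2+1]}.
\end{equation}
The following is proved in Appendix~\ref{secB}.

\begin{lemma}\label{Y}
Each $\sY_k$ is analytic and nonzero in $\Pi$, and has a positive limit as $u\to0$. It is positive and nonincreasing for $u>0$, and its continuous argument satisfies $\arg\sY_k\le0$ for $0\le\arg u\le\frac12\pi$. With $\mu_1=|\xi(-c_1)|$ we have $\sY_1(t)=\cO(e^{-2\mu_1t})$ as $t\to\infty$. Finally, the ratio $\rho=-w_0/w_1$ satisfies
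\begin{equation}\label{modrho}
|\rho(it,z)|^2=1+\sY_1(t)\qquad(t>0,\ z\in\mathbb{R}).
\end{equation}
\end{lemma}

We can now prove the first of our main results.

\begin{theorem}\label{main}
In case (P), for every $z\in\cI$ the functions $\zeta-Z(u,z)$ and $Z'(u,z)-\zeta'$ belong to $\cS$. In particular $(-1)^s\Upsilon_s(z)>0$ and $(-1)^s\Upsilon_s'(z)<0$ for $s\ge1$, and for all $u>0$ and $n\ge1$ the solutions \eqref{cherry} have
\begin{equation}
Z=\zeta+\sum_{s=1}^{n-1}\frac{\Upsilon_s(z)}{u^{2s}}+\lambda_n\frac{\Upsilon_n(z)}{u^{2n}},\qquad
Z'=\zeta'+\sum_{s=1}^{n-1}\frac{\Upsilon_s'(z)}{u^{2s}}+\tilde\lambda_n\frac{\Upsilon_n'(z)}{u^{2n}},
\end{equation}
where $\lambda_n$ and $\tilde\lambda_n$ lie in $(0,1)$ and satisfy the lower bound in \eqref{envelope} for their respective series.
\end{theorem}

\begin{proof}
\emph{Continuation to $\Pi$.} Write $X=u^{2/3}Z$. By \eqref{omit}, $X(u,0)$ continues from the positive axis to $\Pi$. We apply Lemma~\ref{cont} to $G(X)=F(u,\tau z)$. For large $|u|$ the continuation in $\tau$ is supplied by Theorem~\ref{large}. For small $|u|$ it is
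\begin{equation}\label{smallX}
X=P\left(\arctan\cF(p,p\tau z)\right).
\end{equation}
This is the correct branch, because $0<\Theta(u,0)<\pi$ for $u>0$.

For $u=it$ we use \eqref{modrho} to define a continuous function $\hat\Theta(t,z)$ by $e^{-2i\hat\Theta}=\rho(it,z)$, with $\hat\Theta(t,0)\to\pi/6$ as $t\to\infty$. Then
\[
\hat\Theta=\varphi(t,z)+i\kappa(t),\qquad \kappa=\tfrac14\ln\{1+\sY_1(t)\}>0,
\]
where $\varphi$ is real. By \eqref{rot}, $X=\omega^{-1}P(\hat\Theta)$ solves $G(X)=F$. It agrees with $X(it,0)$ at $z=0$ for large $t$, and hence for all $t$. So it is the required continuation, and that for $u=-it$ follows by conjugation.

Thus $Z$ is analytic in $\Pi$, and so is $Z'$, by the implicit function theorem. By \eqref{F00} and \eqref{smallX}, as $u\to0$ they have the exact orders $u^{-2/3}$ and $u^{-2/3}p$, both unbounded. With Theorem~\ref{large} this verifies everything in Definition~\ref{def} except (ii). On the imaginary axis we have
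\begin{equation}\label{bdry}
Z(it,z)=-t^{-2/3}P(\varphi+i\kappa),\qquad Z'(it,z)=-t^{-2/3}P'(\varphi+i\kappa)\,\varphi'.
\end{equation}
Lemma~\ref{airy}(i) now gives $\Im Z(it,z)>0$, which is the sign required for $\zeta-Z$.

\emph{Exponential decay.} Put $\hat X=-t^{2/3}Z(it,z)$ and $\hat X_0=-t^{2/3}\zeta$, so that $\hat X-\hat X_0=\cO(t^{-4/3})$. Within this distance of the real point $\hat X_0$ the logarithmic derivative of $M^2$ is $\cO(t^{1/3})$. So the Airy phase is analytic there, with derivative $-\{1+o(1)\}/\{\pi M^2(\hat X_0)\}$. By continuity from $z=0$ we have $\hat\Theta=\theta(\hat X)$ for large $t$. It follows from this and \eqref{bdry} that
\[
\Im\hat X=\cO\left(\kappa M^2(\hat X_0)\right),\qquad \arg Z'=\arg M^2(\hat X)=\cO\left(t^{1/3}\Im\hat X\right).
\]
Now $M^2(\hat X_0)$ is bounded if $z\ge0$, and is $\cO(e^{2t|\xi|})$ if $z<0$, in which case $|\xi|<\mu_1$. By Lemma~\ref{Y}, $\Im Z$ and $\Im Z'$ are exponentially small, locally uniformly in $z$. We also see that $\varphi(t,z)\to0$ as $t\to\infty$ when $z<0$.

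\emph{The sign of $\Im Z'$.} The derivative $\varphi'$ never vanishes, since $\rho$ is a ratio of independent solutions. By \eqref{bdry} it is positive for $z=0$ and large $t$, and so it is positive everywhere. In view of \eqref{bdry} and Lemma~\ref{airy}(ii), it suffices to prove that
\begin{equation}\label{phibound}
\varphi(t,z)\ge-\tfrac14\pi\qquad(t>0,\ -c_1<z<0).
\end{equation}
Fix such a $z$, and consider $\rho$ in the quadrant $0\le\arg u\le\frac12\pi$. It is analytic by Lemma~\ref{flux}, and it vanishes only at points of the positive axis. We claim that, off this axis, $\Re\rho>0$ near the axis, near $0$ and near $\infty$.

For $u>0$ we have $\rho=1-e^{2i\Theta}$ with $\Theta$ real, so $\Re\rho>0$ unless $w_0=0$. At a zero, differentiation of \eqref{ode} with respect to $u$, followed by \eqref{realgreen}, gives
\[
w_0'\,\frac{\partial w_0}{\partial u}=2u\int_z^\infty fw_0^2\,dz=-\frac2u\int_z^\infty (w_0')^2dz<0.
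\]
As $\Theta'<0$, this means that $\partial\Theta/\partial u>0$. Hence $|1-\rho|<1$ just above the zero. Near $u=0$ the claim follows from \eqref{F00}. For large $u\in\Pi$, Theorem~\ref{large} shows that $\Theta$ continues analytically, with $\Theta=u|\xi|+\frac14\pi+\cO(u^{-1})$. Since $\Theta$ is real for real $u$, we have $\Im\Theta>0$ when $\Im u>0$, and again $|1-\rho|<1$. This proves the claim.

Consequently the harmonic function $\arg\rho$ has a branch with $|\arg\rho|<\frac12\pi$ on the connected set just described. This branch equals $-2\varphi$ on the imaginary axis, because $\varphi\to0$ as $t\to\infty$. If \eqref{phibound} were false, $\arg\rho$ would attain its maximum over the quadrant at a point $u=it$, and by Hopf's lemma its outward derivative there would be positive. However, the Cauchy--Riemann equations and Lemma~\ref{Y} give
\[
\frac{\partial\arg\rho}{\partial\arg u}=t\,\frac{\partial\ln|\rho|}{\partial t}=2t\,\frac{d\kappa}{dt}\le0.
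\]
This contradiction proves \eqref{phibound}, and with it the theorem.
\end{proof}

\begin{remark}
Since \eqref{cherry} is exact, the theorem encloses both solutions throughout $\cI$ using only the coefficients of the expansion. With Pad\'e approximants in place of partial sums, the enclosures converge for every $u>0$.
\end{remark}

\begin{remark}
The assumption of real zeros cannot simply be omitted. If $f=z(1+f_1z+f_2z^2+\cdots)$ then $\Upsilon_1(0)=\frac37f_2-\frac9{35}f_1^2$. This vanishes for $f=z(1+z+\frac35z^2)$, whereas a member of $\cS$ has no vanishing coefficient.
\end{remark}

\section{Error bounds for the zeros}\label{sec3}

To continue $z^*$ we must invert $F$, which has $d+2$ asymptotic tracts instead of three. Let $a_j$ ($j$ modulo $d+2$) be the asymptotic value of $F$ in the sector of $U_j$, so that $a_0=0$ and $a_{\pm1}=\mp i$. Cross-ratios of the $a_j$ are equal to the corresponding cross-ratios of the Wronskians $[j,l]$. The $j$th tract is the component, belonging to this sector, of the preimage of a small punctured disc about $a_j$. On it $F$ is a universal covering. The radius of the disc can be chosen locally uniformly in $p$, because the asymptotic forms of the $U_j$ hold locally uniformly in $p$ \cite{Sibuya}.

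We use two known results about equations $d^2w/dx^2=q(x)w$, where $q$ is monic of degree $d$ and is translated so that its zeros have sum $0$.
\begin{itemize}
\item[(a)] (Gupta and Mj \cite[Thm.~1.2 and Sect.~5]{GM}.) Take an ideal hyperbolic polygon in a disc, with $d+2$ vertices labelled counterclockwise, together with noncrossing diagonals carrying nonnegative weights. Insert along each diagonal a lune whose angle is its weight, and attach to each side a lune of infinite angle. The resulting surface over the sphere is that of a ratio of two solutions for some $q$, and the cusp at the vertex $j$ ends in the $j$th tract. This \emph{grafting} gives a homeomorphism from the weighted polygons, taken up to isometry, onto the polynomials $q$.
\item[(b)] (Bakken \cite{Bakken}.) The map from $q$ to its labelled asymptotic values, taken up to M\"obius transformations, is a local homeomorphism.
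\end{itemize}

Let $\Lambda$ be the image under $G$ of the three rays $\arg X=2\pi j/3$. The positive ray is mapped onto $(0,1/\sqrt3]$, and $X\mapsto\omega X$ acts on $G$ by a M\"obius transformation that permutes $0,\pm i$ and fixes $1/\sqrt3$. So $\Lambda$ consists of the three hyperbolic geodesics of the right half plane that run from $1/\sqrt3$ to $0$, $-i$ and $i$.

\begin{lemma}\label{tripod}
For each $u\in\Pi$ there is exactly one lift of $\Lambda$ under $F(u,\cdot)$ whose three legs end in the tracts $0$, $1$ and $-1$. Its center $z_c(u)$ is analytic in $\Pi$, equals $z^*(u,0)$ for $u>0$, and satisfies $pz_c\to x_*>0$ as $u\to0$.
\end{lemma}

\begin{proof}
We work with \eqref{scaled} and include $p=0$. By symmetry we may assume that $0\le\arg u\le\frac12\pi$. Triangulate the $(d+2)$-gon by the $d-1$ diagonals $(-1,1)$, $(-1,2)$, $(-2,2)$, $(-2,3),\dots$. If the $k$th diagonal is $(j_1,j_3)$, and its quadrilateral is $(j_1,j_2,j_3,j_4)$ in counterclockwise order, put
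\[
\chi_k=\frac{(a_{j_2}-a_{j_3})(a_{j_1}-a_{j_4})}{(a_{j_1}-a_{j_2})(a_{j_3}-a_{j_4})}.
\]
From \eqref{Ydef}, $\chi_k=\sY_k(-iu)$ for odd $k$, and $\chi_k=1/\sY_k(u)$ for even $k$. By Lemma~\ref{Y} these numbers are finite and nonzero, so they determine the $a_j$ up to a M\"obius transformation. The same lemma shows that $\arg\chi_k\ge0$.

Now take the ideal polygon with cross-ratios $|\chi_k|$, and graft it with weight $\arg\chi_k$ on the $k$th diagonal. A lune of angle $\alpha$ multiplies the corresponding cross-ratio by $e^{i\alpha}$, as is seen by placing the four vertices at $0,1,\infty,-|\chi_k|$. By (a) we obtain a polynomial that depends continuously on $p$ and has the same asymptotic values as \eqref{scaled}.

At $p=0$ this polynomial is $x^d$. For, by uniqueness, the grafting data of $x^d$ are invariant under cyclic relabelling, and so contain no diagonal of positive weight. They therefore consist of the polygon with cross-ratios $\chi_k$. By (b) and uniqueness of path lifting, our polynomial is that of \eqref{scaled} for every $p$, apart from a translation.

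Hence the plane contains a copy of the triangle $(-1,0,1)$, which $F$ maps conformally onto an ideal triangle with vertices $i,0,-i$ in counterclockwise order. This image lies in the right half plane and contains $\Lambda$. So the lift exists.

It divides the plane into three regions, and each region is disjoint from one of the three tracts. A second lift would be disjoint from the first, and so could not reach all three. This proves uniqueness. The lift persists under a small change of $p$: a compact part does so by the implicit function theorem, and the ends by the covering property of the tracts. Therefore $pz_c$ is continuous up to $p=0$, and it is analytic since $F(u,z_c)=1/\sqrt3$.

For $p\ge0$ uniqueness shows that the center is real. The leg ending at $0$ is then the real half line to its right, on which $F$ decreases from $1/\sqrt3$ to $0$. So $\Theta=\pi/6$ at the center, that is, $Z=0$. At $p=0$ the center is positive, by \eqref{F00}.
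\end{proof}

\begin{theorem}\label{zeros}
In case (P), $z^*(u,\eta)-z_0(\eta)$ belongs to $\cS$ for each fixed $\eta\in(\zeta(-c_1),0]$. In particular, let $u>0$, and let $\eta=u^{-2/3}\mathrm{a}_m$ lie in this interval. Then for every $n\ge1$ the $m$th zero of $w_0$ is
\begin{equation}\label{zeroenv}
\sum_{s=0}^{n-1}\frac{z_s(\eta)}{u^{2s}}+\lambda_n\frac{z_n(\eta)}{u^{2n}},\qquad
\left\{1+\frac{|z_{n+1}(\eta)|}{|z_n(\eta)|u^2}\right\}^{-1}<\lambda_n<1,
\end{equation}
and $(-1)^{n-1}z_n(\eta)>0$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{cont} to $F(u,z)=G(u^{2/3}\tau\eta)$, starting from $z_c(u)$. For imaginary $u$ the right side moves along a leg of $\Lambda$, so the continuation exists by Lemma~\ref{tripod}. For large $|u|$ it exists by Theorem~\ref{large}. For small $|u|$ it exists by the implicit function theorem for $\cF$ at $(0,x_*)$. Thus $z^*$ is analytic in $\Pi$, and $z^*\sim x_*/p$ as $u\to0$.

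Let $u=it$. On the ray $\arg X=-\frac23\pi$ we have $|y_0|=|y_1|$, and so $|\rho(it,z^*)|=1$. By \eqref{modrho}, $z^*$ is never real. Its imaginary part is negative for small $t$, because $z^*\sim x_*/p$, and hence it is negative for all $t$. Lastly $Z(it,z^*)$ is real and $Z'=\zeta'+o(1)$, so that
\begin{equation}\label{decay}
\Im z^*=\cO\left(\Im Z(it,\Re z^*)\right)\qquad(t\to\infty).
\end{equation}
This is exponentially small, by the proof of Theorem~\ref{main}.
\end{proof}

\begin{remark}
For $f=z(z+2)$ and $u=2N+1$, the zeros of $w_0$ are those of the Hermite polynomial $H_N(u^{1/2}(1+z))$. Here $\mu_1=\frac12\pi$, and $\frac23|\mathrm{a}_m|^{3/2}<m\pi$. So \eqref{zeroenv} applies to every zero of every Hermite polynomial.
\end{remark}

\section{Bessel functions of large order}\label{sec4}

We now take case (B), and in this section write $u=\nu$ and $x=e^{-z}$. The solutions \eqref{norm} are
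\[
w_0=2^{-1/2}\nu^{1/3}J_\nu(\nu x),\qquad v=-2^{-1/2}\nu^{1/3}Y_\nu(\nu x),
\]
and $w_{-1}$, $w_1$ are multiples of $H^{(1)}_\nu(\nu x)$, $H^{(2)}_\nu(\nu x)$ respectively. Put $x^*=\exp(-z^*)$. Its expansion $\sum_{s\ge0}x_s(\eta)\nu^{-2s}$ is the one in \eqref{headline}, and $j_{\nu,m}=\nu x^*(\nu,\nu^{-2/3}\mathrm{a}_m)$. The functions $A$ and $B$ have Olver's expansions $\sum_{s\ge0}A_s(\zeta)\nu^{-2s}$ and $\sum_{s\ge0}B_s(\zeta)\nu^{-2s}$; see \cite[\S10.20]{DLMF}.

For $t>0$ define
\[
\varepsilon=e^{-2\pi t},\qquad L(y)=\tfrac12\{I_{it}(y)+I_{-it}(y)\},\qquad R(y)=2\pi e^{-\pi t}L(y)/K_{it}(y).
\]
These are real for $y>0$. Since $\cW\{K_{it},L\}=1/y$, $R$ increases between its poles. We have
\[
J_{it}(iy)=e^{-\pi t/2}I_{it}(y),\qquad H^{(1)}_{it}(iy)=\frac{2e^{\pi t/2}}{\pi i}K_{it}(y),\qquad I_{it}=L-\frac{i\sinh\pi t}{\pi}K_{it}.
\]
On equating $y_0/y_{-1}$ with $w_0/w_{-1}$, we find that for $\nu=it$ the equation $G(X)=F$ is equivalent to
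\begin{equation}\label{besselbdry}
\Bi(\omega X)/\Ai(\omega X)=R(tx)+i\varepsilon.
\end{equation}
In particular $R$ is a M\"obius function of $F$, and $\Re R>0$ if and only if $\Re F>0$.

\begin{lemma}\label{Rlemma}
{\rm(i)} $K_{it}(y)>0$ and $L(y)>0$ for $y\ge t$.

{\rm(ii)} The local inverse $R\mapsto\ln y$ at $y=t$ extends analytically to $\Re R>0$. If $\Re R>1$ and $\Im R<0$, then $-\pi<\arg y<0$.
\end{lemma}

\begin{proof}
In the variable $\ln y$, $K_{it}$ is the recessive solution of an equation with potential $y^2-t^2$. Hence it is positive and decreasing for $y\ge t$. On the other hand
\[
L^2+\pi^{-2}\sinh^2(\pi t)\,K_{it}^2=I_{it}I_{-it}
\]
is a power series in $y^2$ with positive coefficients \cite[Eq.~10.31.3]{DLMF}. Thus $LL'>0$ for $y\ge t$. As $L$ is positive for large $y$, (i) follows.

For (ii) put $E=I_{it}(y)/I_{-it}(y)$. Then
\[
R=i(1-\varepsilon)\frac{1+E}{1-E},\qquad \frac{d\ln y}{dE}=\text{const}\cdot I_{-it}^2(y),
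\]
and $\Re R>0$ corresponds to $\Im E<0$. We show that $I_{-it}(y)$ remains bounded when $y$ is continued along a compact segment in $\Im E<0$.

On $\arg y=l\pi$, with $l$ an integer, we have $|E|=\varepsilon^l$. So $\arg y$ remains bounded, and this gives the assertion where $|y|\le1$. Where $|y|\ge1$ and $l\pi\le\arg y\le(l+1)\pi$, we use
\[
I_{-it}^2(y)\,(E-\varepsilon^l)(E-\varepsilon^{l+1})=\text{const}\cdot K_{it}(ye^{-l\pi i})K_{it}(ye^{-(l+1)\pi i})=\cO(y^{-1}).
\]
Thus $d\ln y/dE$ is bounded, and the continuation never stops. The inverse is therefore analytic in the half plane.

On $\arg y=\pm\pi$ we have $|E|=\varepsilon^{\pm1}$, whence $|\Re R|\le2\varepsilon/(1+\varepsilon)<1$. Large real values of $R$ correspond to $\arg y=0$, so $|\arg y|<\pi$ throughout $\Re R>1$. Since $R$ is real and increasing on $\arg y=0$, the sign of $\arg y$ is that of $\Im R$.
\end{proof}

\begin{theorem}\label{bessel}
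In case (B) the following functions of $\nu$ belong to $\cS$:
\begin{itemize}
\item[\rm(i)] $Z-\zeta$, for every $x>0$;
\item[\rm(ii)] $x^*(\nu,\eta)-x_0(\eta)$, for every $\eta\le0$;
\item[\rm(iii)] $1-A$ and $\nu^{-2}B$, for every $x\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We first verify \eqref{omit}. For imaginary $\nu$, Lemma~\ref{Rlemma}(i) gives $\Re F(\nu,0)>0$. For $\Re\nu>0$, we have $w_0(\nu,0)\ne0$ by \eqref{realgreen}. The ray $\arg(\nu^{2/3}\zeta)=\frac23\pi$ lies in the sector $\frac13\pi<\arg\zeta<\pi$, which corresponds to part of the half plane $\Im x<0$ \cite[Chap.~11, \S10]{Olver}. There $f^{1/2}=(1-x^2)^{1/2}$ is never purely imaginary. So the directions $dz$ along the ray lie in an open half plane, and $w_1(\nu,0)\ne0$ by \eqref{green}. The same holds for $w_{-1}$ by symmetry.

We now apply Lemma~\ref{cont} as in Theorem~\ref{main}. As $\nu\to0$ in $\Pi$ we have $F\sim\pi/\{2\ln(1/|\nu|)\}$, locally uniformly in $x$. The continuation is then $X=P(\arctan F)$, which is $\cO(\ln(1/|\nu|))$ by Lemma~\ref{airy}(i), and tends to $+\infty$ for real $\nu$.

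For $\nu=it$ let $\varphi(t,x)>0$ be the continuous solution of $\cot\varphi=R(tx)$ that vanishes at $x=\infty$. Define $\hat\Theta$ as the continuous function of $\varphi$, vanishing at $\varphi=0$, for which
\[
e^{2i\hat\Theta}=\frac{\cos\varphi+i(1+\varepsilon)\sin\varphi}{\cos\varphi-i(1-\varepsilon)\sin\varphi}.
\]
Then $\cot\hat\Theta=R+i\varepsilon$, $\Re\hat\Theta>0$ and $\Im\hat\Theta\le0$. At $x=1$ we have $0<\varphi<\frac12\pi$, and so $\hat\Theta\to\pi/6$ as $t\to\infty$, by Theorem~\ref{large}. From \eqref{besselbdry} the continuation is therefore $X=\omega^{-1}P(\hat\Theta)$.

Hence $Z$ is analytic in $\Pi$, and $Z(it,z)=-t^{-2/3}P(\hat\Theta)$ has nonpositive imaginary part. For large $t$ we have $\hat\Theta-\varphi=\cO(\varepsilon\sin^2\varphi)$. Lemma~\ref{airy}(i) then gives $\Im Z=\cO(\varepsilon)$, uniformly in $x$.

(ii) We apply Lemma~\ref{cont} twice to the equation $1/F(\nu,z)=D$, starting from $z=0$, with
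\[
D=\frac{1-\tau}{F(\nu,0)}+\tau\sqrt3\qquad\text{and then}\qquad D=\frac1{G(\nu^{2/3}\tau\eta)}.
\]
For imaginary $\nu$ both paths lie in $\Re D>0$, so the continuation exists by Lemma~\ref{Rlemma}(ii). For large $|\nu|$ the first path has the form $1/G(\nu^{2/3}\eta_\tau)$ with $\eta_\tau=\cO(\nu^{-2})$, so Theorem~\ref{large} applies to both.

For small $|\nu|$ both paths satisfy $\Re D\ge1.7$ and $D=\cO(\ln(1/|\nu|))$. Put $\ell=\ln(\frac12\nu x)+\gamma$, where $\gamma$ is Euler's constant. On the disc $|\ell+\frac12\pi D|\le1$ we have $|\nu x|\le2e^{1-\gamma-0.85\pi}<\frac14$. The power series of $J_{\pm\nu}$ and $Y_0$ give, on this disc,
\[
\frac\pi2\frac{Y_\nu(\nu x)}{J_\nu(\nu x)}=\frac\pi2\frac{Y_0(\nu x)}{J_0(\nu x)}+\cO\left(\nu(1+|\ell|^2)\right),\qquad
\left|\frac\pi2\frac{Y_0(\nu x)}{J_0(\nu x)}-\ell\right|<\frac1{10}.
\]
By Rouch\'e's theorem our equation has exactly one root in the disc. This root varies continuously with $D$ and starts at $x=1$, so it is the required continuation.

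Thus $x^*$ is analytic in $\Pi$, and has the exact order $\nu^{-1}$ as $\nu\to0$. For $\nu=it$, \eqref{besselbdry} reads
\[
R(tx^*)=\Bi(t^{2/3}|\eta|)/\Ai(t^{2/3}|\eta|)-i\varepsilon.
\]
The real part of this is at least $\sqrt3$, and so $\Im x^*<0$ by Lemma~\ref{Rlemma}(ii). Exponential decay follows from \eqref{decay} and part (i).

(iii) From \eqref{AB}, $A$ and $\nu^{-4/3}B$ are analytic in $\Pi$ and are $\cO(\nu^{1/3}\ln\nu)$ as $\nu\to0$. For $\nu=it$, the rotation that led to \eqref{besselbdry} turns \eqref{AB} into
\[
A\,\Ai+t^{-4/3}B\,\Ai'=g,\qquad A\,\Bi+t^{-4/3}B\,\Bi'=\{R(tx)+i\varepsilon\}g.
\]
Here the Airy functions have argument $t^{2/3}|\zeta|$, and $g=2^{-1/2}\pi^{-1}t^{1/3}(\zeta')^{1/2}e^{\pi t/2}K_{it}(tx)$, which is positive by Lemma~\ref{Rlemma}(i). Hence
\[
\Im A=-\pi\varepsilon g\,\Ai'>0,\qquad \Im B=\pi\varepsilon t^{4/3}g\,\Ai>0.
\]
These are the required signs. By the first equation and Theorem~\ref{large}, $g$ is bounded for large $t$, and so both imaginary parts decay exponentially.
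\end{proof}

\begin{corollary}
For all $\nu>0$ and all positive integers $m$ and $n$, \eqref{headline} holds with $(-1)^{n-1}x_n(\eta)>0$ and
\begin{equation}\label{final}
\left\{1+\frac{|x_{n+1}(\eta)|}{|x_n(\eta)|\nu^2}\right\}^{-1}<\lambda_n<1.
\end{equation}
The Pad\'e approximants of Proposition~\ref{stieltjes} yield upper and lower bounds that converge to $j_{\nu,m}$. The same is true for the positive zeros of $Y_\nu$, with $\mathrm{a}_m$ replaced by the $m$th real zero of $\Bi$.
\end{corollary}

\begin{remark}
Part (iii) shows that both series in Olver's expansions of $J_\nu(\nu x)$ and $Y_\nu(\nu x)$ are enveloping for $x\ge1$ and $\nu>0$. We make no such assertion for $x<1$. The study of the exact coefficient functions, and the use of Stieltjes transforms for remainders, go back to Boyd \cite{Boyd1,Boyd2}, and the late coefficients $A_s$ and $B_s$ were analyzed by Howls and Olde Daalhuis \cite{HOD}. Part (iii) is close to that work. Parts (i) and (ii) are nonlinear, and there analyticity in $\Pi$ is the main difficulty.
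\end{remark}

\subsection{A numerical illustration}

The least favorable case is $m=1$ with $\nu\to0$. Then $\nu x_0\to b=\frac23|\mathrm{a}_1|^{3/2}$, and from the limiting forms of the coefficients in \cite{D24b} the series \eqref{headline} becomes
\[
b+\frac1{18b}-\frac{71}{1944b^3}+\frac{6673}{58320b^5}-\cdots.
\]
To six decimals its partial sums are $2.383447$, $2.406756$, $2.404058$ and $2.405546$, which lie alternately below and above $j_{0,1}=2.404826$. We find $\lambda_1=0.917\cdots$ and $\lambda_2=0.715\cdots$, while the lower bounds in \eqref{final} are $0.896\cdots$ and $0.644\cdots$.

\appendix
\section{Proof of Theorem~\ref{large}}\label{secA}

The function $W=(\zeta')^{1/2}w$ satisfies
\[
\frac{d^2W}{d\zeta^2}=\{u^2\zeta+\psi(\zeta)\}W,\qquad \psi=\frac5{16\zeta^2}+\zeta\,\frac{4ff''-5f'^2}{16f^3}.
\]
In both cases $z_0(\zeta)$ and $\psi$ are analytic near $\zeta(\cI)$ and in the three sectors $|\arg\zeta-\frac23\pi j|<\frac13\pi$, and $\psi=\cO(\zeta^{-2})$ at infinity in closed subsectors. In case (B) this follows from the conformal map described in \cite[Chap.~11, \S10]{Olver}. In case (P) the curves in the proof of Lemma~\ref{flux}, with $z_*=0$, continue $z_0$ along every ray $0<\arg\zeta<\pi$. Reflection gives the lower half plane, and the estimate follows from $|\xi|\asymp|z|^{(d+2)/2}$. By their recursion formulas, Olver's coefficients $A_s$, $B_s$ are analytic in the same region, and each $\zeta^{1/2}B_s$ has finite variation along rays in the three sectors.

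By symmetry we may take $0\le\arg u\le\frac12\pi$. Let $\mathcal L_j$ be the ray $\arg\zeta=\frac23\pi j-\frac16\pi$; on it $w_j$ is recessive. Put $X=u^{2/3}\zeta$ and $e_j=|\exp(-\frac23X^{3/2})|$, with the branch for which $e_j\le1$ in $|\arg X-\frac23\pi j|\le\frac13\pi$ and $e_j\ge1$ elsewhere. Olver's theorem \cite[Chap.~11, Thm.~9.1]{Olver} provides, for each $n$, a multiple $W_j$ of $(\zeta')^{1/2}w_j$ such that
\begin{equation}\label{olver}
W_j=y_j(X)\sum_{s=0}^n\frac{A_s}{u^{2s}}+\frac{y_j'(X)}{u^{4/3}}\sum_{s=0}^{n-1}\frac{B_s}{u^{2s}}+\epsilon_j,\qquad
\epsilon_j,\ \frac1u\frac{\partial\epsilon_j}{\partial\zeta}=\cO\left(\frac{e_j}{u^{2n+1}}\right).
\end{equation}
This holds uniformly at points that can be joined to the far end of $\mathcal L_j$ by paths on which $e_j$ is monotonic and the above variations are bounded.

Such paths exist from every $\zeta\in\zeta(\mathcal J)$, for all three $j$. We follow the real axis to $0$ and then $\mathcal L_j$, except when $j=0$, $\zeta>0$, or $j=-1$, $\zeta<0$. In these two cases we use the $\xi$ plane, in which the $j$th sector is a half plane. We follow a straight segment to a distant fixed point of $\mathcal L_j$, and then $\mathcal L_j$ itself. The direction of $\mathcal L_j$ is within $\frac14\pi$ of that of steepest descent, so $e_j$ is monotonic on the segment if the point is distant enough. We may assume that $0\in\mathcal J$. By Gronwall's inequality, applied to the differential equation for $\epsilon_j$, \eqref{olver} remains true for $\operatorname{dist}(z,\mathcal J)\le2/|u|$.

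Evaluation of \eqref{olver} at $\zeta=0$ shows that the linear relation between the three $W_j$ has coefficients $1+\cO(u^{-2n})$. We next solve \eqref{AB} for $A$ and $B$, using at each point a pair $j,k$ with $e_je_k=1$. This shows that, apart from a common factor independent of $z$, they equal the two sums in \eqref{olver} to within $\cO(u^{2-2n})$. By the Wronskian in \eqref{norm}, that factor has an expansion in powers of $u^{-2}$ with leading term $\pm1$. The sign is positive, since $w_0(u,0)>0$ for $u>0$. As $n$ is arbitrary, the assertion about $A$ and $B$ follows.

Now every solution $y$ of Airy's equation satisfies
\[
y\left(u^{2/3}(\zeta+u^{-2}h)\right)=a(h)\,y(X)+u^{-4/3}b(h)\,y'(X).
\]
Here $a$ and $b$ solve $d^2a/dh^2=u^{-2}(\zeta+u^{-2}h)a$, with initial data $(1,0)$ and $(0,1)$ at $h=0$. They are entire in $(h,\zeta,u^{-2})$, and $b/a=h$ when $u^{-2}=0$. By the implicit function theorem, $b/a=B/A$ has a solution $h$ that is analytic in $(B/A,\zeta,u^{-2})$. Then $Z=\zeta+u^{-2}h$ solves \eqref{GF} and has an expansion in powers of $u^{-2}$.

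For real $u$ and $z$ this solution is real, and at $z=0$ its Airy phase lies in $(0,\pi)$. So it is the function defined in Section~\ref{sec1}. Cauchy's estimates justify differentiation, and the Schwarzian derivative of \eqref{GF} identifies the coefficients. The assertions about $z^*$ follow from Rouch\'e's theorem on the disc $|z-z_0(\eta)|\le1/(2|u|)$. \qed

\section{Proof of Lemma~\ref{Y}}\label{secB}

The functional relations and integral equations used here are those derived for polynomial potentials by Ito, Mari\~no and Shu \cite{IMS}. Lemma~\ref{flux} supplies the absence of zeros on which the integral equations depend.

The denominator of \eqref{Ydef} involves adjacent sectors, and so does $[-\frac l2,\frac l2]$ for $l=1$ and $l=d+1$. These Wronskians do not vanish. For $2\le l\le d$ and $u\in\Pi$, apply Lemma~\ref{flux} at the $l$th zero of $f$ from the right. It shows that the logarithmic derivatives of $U_{l/2}$ and $U_{-l/2}$ lie in opposite half planes, and so $[-\frac l2,\frac l2]\ne0$. Thus $\sY_k$ is analytic and nonzero in $\Pi$. It depends continuously on $p$ and on the $c_j$, and at $p=0$
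\begin{equation}\label{Y0}
\sY_k=\sin\frac{k\pi}{d+2}\,\sin\frac{(k+2)\pi}{d+2}\Big/\sin^2\frac{\pi}{d+2}>0.
\end{equation}

Cross-ratios are unaffected by rescaling the solutions. In this appendix we may therefore normalize $U$, for $|\arg u|\le\frac12(d+2)\pi$, by
\[
U\sim(2u)^{-1/2}f^{-1/4}e^{-u\xi}
\]
as $z\to\infty$ in its sector of recession. The branches are those of the plane cut along $(-\infty,0]$, continued across an edge of the cut when necessary. This form persists in the two adjacent sectors, and so $[a,a+1]=1$.

Put $\sT_k(u)=[-\frac12(k+1),\frac12(k+1)]$. Then $\sY_k=\sT_{k-1}\sT_{k+1}$ and $\sT_k(\overline u)=\overline{\sT_k(u)}$. Also $\sT_0=1$, and $\sT_{d+1}(t)=0$ for $t>0$. The identity $[a,c][b,e]=[a,b][c,e]+[a,e][b,c]$, applied to the four indices in \eqref{Ydef}, gives
\begin{equation}\label{Tsystem}
|\sT_k(it)|^2=1+\sY_k(t)\qquad(0\le k\le d),\qquad \sY_0=\sY_d=0.
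\end{equation}
Moreover $U_{-1}+U_1=\sT_1U_0$, so that $\rho=\sT_1U_0/U_1$. For $u=it$ the solutions $U_0$ and $U_1$ are conjugate on the real axis, and \eqref{modrho} follows.

Suppose for the moment that the zeros of $f$ are simple. For $0\le k\le d$ let $\cI_k$ be the component of $\{z\in\mathbb{R}:f(z)\ne0\}$ that has $k$ zeros to its right. From a point of $\cI_k$ take the two curves of Lemma~\ref{flux} with $\beta=\frac12(k+1)\pi\pm\frac14\pi$. For each $u\in\Pi$, one of them is a progressive path for $U_{(k+1)/2}$. The Liouville--Green approximation \cite[Chap.~6, Thm.~11.1]{Olver}, applied along these curves and their conjugates, yields
\[
\sT_k(u)=e^{-2u\ell_k}\{1+\cO(u^{-1})\},\qquad \ell_k=\Re\{e^{-(k+1)\pi i/2}\xi(z+i0)\}\quad(z\in\cI_k),
\]
uniformly in $\Pi$. The number $\ell_k$ is independent of $z\in\cI_k$. On evaluating $\ell_{k\pm1}$ at the end points of $\cI_k$, we get
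\[
\ell_{k-1}+\ell_{k+1}=\mu_k:=\int_{\cI_k}|f|^{1/2}dz>0\qquad(1\le k\le d-1).
\]
Hence $\ln|\sY_k|+2\mu_k\Re u$ is a bounded harmonic function in $\Pi$. By \eqref{Tsystem} and Poisson's formula
\begin{equation}\label{TBA}
\ln\sY_k(u)=-2\mu_ku+\frac1\pi\int_0^\infty\frac{u\,L_k(s)\,ds}{u^2+s^2},\qquad L_k=\ln(1+\sY_{k-1})+\ln(1+\sY_{k+1}).
\end{equation}
Here $\sY_k(t)>0$ for $t>0$, since it is real, nonzero, and has the limit \eqref{Y0}.

Fix $a>1$, and let $D_k$ be the supremum over $t>0$ of the positive part of $\ln\sY_k(at)-\ln\sY_k(t)$. This is finite, and we put $D_0=D_d=0$. The function $\ln(1+e^y)$ is increasing with slope less than $1$, and the kernel in \eqref{TBA} has total mass $\frac12$. On substituting $s=us'$ we therefore obtain
\[
0\le D_k\le\tfrac12(D_{k-1}+D_{k+1}).
\]
A convex sequence that vanishes at both ends is nonpositive. So every $D_k=0$, and each $\sY_k(t)$ is nonincreasing.

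Consequently $L_k$ is nonincreasing, and it tends to $0$ at infinity. Integration by parts expresses the integral in \eqref{TBA} as $\int_0^\infty\arctan(s/u)\,\{-dL_k(s)\}$. Its imaginary part is nonpositive for $0<\arg u<\frac12\pi$, and so $\arg\sY_k\le0$ in the closed quadrant. From \eqref{TBA} we also have
\[
\ln\sY_1(t)\le-2\mu_1t+\tfrac12L_1(0),
\]
where, by \eqref{Y0}, $L_1(0)$ depends only on $d$. These inequalities and the monotonicity are preserved when zeros of $f$ coalesce, by continuity in the $c_j$. This completes the proof. \qed

\end{document}
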